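\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hil}{\mathbb{H}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ev}{\mathrm{ev}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\title{The sharp small divisor condition for Floer curves\\ of Hamiltonian PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

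\begin{abstract}
We determine exactly for which linear parts, periods and orders of smoothing $h$ the theorem of Fabert and Lamoree on Floer curves and forced periodic solutions of Hamiltonian PDEs is true. For their equations of order $d$ and almost every period the answer is $h>\frac12$, where $h>2d$ was known to suffice. Under our condition the Floer curves are smooth, and they gain $h+d$ derivatives in space. Whenever it fails, the critical case included, we give a smooth counterexample. Furthermore, on the product of a closed symplectic manifold $M$ with Hilbert space we prove the Betti number estimate for nondegenerate periodic solutions and, for symplectically aspherical $M$, the optimal estimate $\dim M+1$ without nondegeneracy.
\end{abstract}

\tableofcontents

\section*{Introduction}

Floer's method \cite{Fl} finds periodic orbits of a Hamiltonian system as the ends of solutions of a perturbed Cauchy-Riemann equation on a cylinder. For a Hamiltonian PDE the phase space is infinite-dimensional, and the eigenvalues of the linear return map typically accumulate at $1$. Because of these small divisors, the compactness theorem on which the method rests is no longer automatic.

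Building on \cite{F}, Fabert and Lamoree \cite{FL} showed that compactness survives if the nonlinearity is smoothing enough. Suppose that the linear part has eigenvalues $an^d$, that $T$ is the time period, and that $aT/2\pi$ has irrationality measure $r\geq2$. For a nonlinearity with bounded support which is $h$-regularizing with $h>dr$, they obtain a Floer curve from $0$ to a periodic solution. The curve is $\lfloor h/d\rfloor-1$ times differentiable and has spatial regularity $h-d(r-1)-\frac12$. The sequel \cite{FL2} treats particle-field systems with smooth interaction kernels, and the Fredholm theory of \cite{FL3} again requires $h>2d$.

In this paper we find the exact range of validity of this theorem. Let $\lambda_n$ be the eigenvalues of the linear part, now an arbitrary sequence with $|\lambda_n|\to\infty$. We prove that the Floer curve exists for all $h$-regularizing nonlinearities with bounded support \emph{if and only if}
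\[
(1+|\lambda_n|)^{2h/d}\operatorname{dist}\big(\lambda_n,\tfrac{2\pi}{T}\Z\big)\to\infty .
\]
In the setting of \cite{FL} this holds for $h>\frac12d(r-1)$, and for almost every $T$ it holds precisely when $h>\frac12$. Moreover the small divisors cause no loss of derivatives: the curve is smooth and has spatial regularity $h+d$, which is optimal.

In the absence of resonances, the bare existence of a weak periodic solution under this condition follows from Schauder's theorem. Inverting the linear part for irrational periods is classical, see e.g.\ \cite{McK,BM,Fe}, and we claim no novelty for that step. The difficulty lies with the Floer curves, because the $n$-th mode relaxes along the cylinder at a rate given by its small divisor. We use that a nearly resonant mode must oscillate in time with frequency close to $\lambda_n$. Regularity in time therefore controls the high modes, and this gives an estimate in H\"older spaces with no room to spare. The necessity of the condition rests on a function on Hilbert space without critical points, in the spirit of Kakutani's fixed point free map \cite{Ka}.

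We also count periodic solutions on $M\times\Hil$, where $M$ is a closed symplectic manifold. For $\pi_2(M)=0$ a cup-length estimate is proved in \cite{FL}, and a Betti number estimate for aspherical $M$ is conjectured in \cite[Conjecture 3.1]{FL3}. Assuming the condition above, no resonances, and a smooth nonlinearity whose gradient has bounded derivatives, we prove the Betti number estimate for nondegenerate solutions for \emph{every} closed $M$. For symplectically aspherical $M$ we replace the cup-length by the optimal number $\dim M+1$. These two results come from a reduction to closed manifolds; we do not construct Floer curves or Floer homology on $M\times\Hil$.

The paper is organized as follows. Sections \ref{s:pde} and \ref{s:cond} introduce the equations and the condition on the small divisors, and Section \ref{s:main} states the main theorem. The linear estimate is proved in Section \ref{s:sdp} and the compactness theorem in Section \ref{s:comp}. Section \ref{s:exist} constructs the Floer curves and Section \ref{s:counter} the counterexample. Section \ref{s:per} returns to the examples, and Section \ref{s:arnold} deals with $M\times\Hil$.

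\section{Nonlinear Hamiltonian PDEs}\label{s:pde}

Let $\Hil$ be a complex Hilbert space, let $\langle\cdot,\cdot\rangle$ be the real part of its inner product, and put $\omega=\langle\cdot,i\,\cdot\rangle$. Let $A$ be a self-adjoint operator with a unitary basis of eigenvectors, $Az_n=\lambda_nz_n$, where $|\lambda_n|\to\infty$. Fix a number $d>0$, the order of $A$. Writing $u=\sum u_nz_n$, we define the Hilbert scale $(\Hil_\sigma)_{\sigma\in\R}$ by
\[
|u|_\sigma^2=\sum_n\theta_n^{2\sigma}|u_n|^2,\qquad\theta_n=(1+|\lambda_n|)^{1/d}.
\]
For $\lambda_n=an^d$, $n\in\Z$, this is the scale of \cite{FL}. Self-adjoint elliptic operators of positive order on closed manifolds of any dimension are included as well.

Fix $T>0$ and let $S^1=\R/T\Z$. We study the equation
\begin{equation}\label{ham}
\dot u=iAu+i\nabla F_t(u),
\end{equation}
where the gradient is taken with respect to $\langle\cdot,\cdot\rangle$.

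\begin{definition}\label{d:reg}
Let $h>0$. A smooth function $F:S^1\times\Hil_{-h}\to\R$ is \emph{$h$-regularizing} if $\nabla F:S^1\times\Hil_{-h}\to\Hil_h$ and all its derivatives in $(t,u)$ are bounded. It has \emph{bounded support} if each coordinate $u_n$ is bounded on the set where $F\neq0$. A \emph{periodic solution} is a continuous map $u:S^1\to\Hil_{-h}$ which satisfies \eqref{ham} coordinate by coordinate.
\end{definition}

As in \cite{FL}, the nonlinearity is thus smooth in time. The $A$-admissible nonlinearities of that paper are $h$-regularizing and have bounded support. The weakly $A$-admissible ones are $h$-regularizing.

In the following examples $\Hil=L^2(\R/X\Z,\C)$, so that $\Hil_\sigma$ is the Sobolev space $H^\sigma$. We fix $m>0$, a real even kernel $\psi$, and a smooth function $g_t(v,x)$, periodic in $t$ and $x$, whose gradient $\partial_1g$ with respect to $v$ is bounded with all derivatives.

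\begin{example}[NLW]\label{e:nlw}
Let $A=\sqrt{m-\partial_x^2}$ and $d=1$. The substitution $u=A^{1/2}v-iA^{-1/2}\dot v$ turns
\[
\ddot v-v_{xx}+mv+\psi*\partial_1g_t(\psi*v,x)=0
\]
into \eqref{ham} with $F_t(u)=\int g_t(\psi*A^{-1/2}\re u,x)\,dx$. If $\psi\in H^{h-1/2}$, then $u\mapsto\psi*A^{-1/2}\re u$ is bounded from $\Hil_{-h}$ to $C^0$, and hence $F$ is $h$-regularizing.
\end{example}

\begin{example}[NLS]\label{e:nls}
Let $A=\partial_x^2-m$ and $d=2$. The equation
\[
i\dot u+u_{xx}-mu+\psi*\partial_1g_t(\psi*u,x)=0
\]
is \eqref{ham} with $F_t(u)=\int g_t(\psi*u,x)\,dx$. This is $h$-regularizing if $\psi\in H^h$.
\end{example}

\section{The small divisor condition}\label{s:cond}

Let $\nu_n$ be a point of $\frac{2\pi}{T}\Z$ nearest to $\lambda_n$, and put
\[
\mu_n=\lambda_n-\nu_n,\qquad\delta_n=|\mu_n|\leq\pi/T.
\]
Let $Z=\{n:\delta_n=0\}$, and let $P_Z$ be the projection onto the corresponding modes. We call $(A,T)$ \emph{nonresonant} if $Z$ is empty. Our condition is
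\begin{equation}\label{S}\tag{S}
\theta_n^{2h}\delta_n\to\infty .
\end{equation}
It implies that $Z$ is finite. We allow $Z\ne\emptyset$ because the eigenvalues $an^d$ include $\lambda_0=0$.

\begin{proposition}\label{p:arith}
\begin{enumerate}
\item If the sum of $(1+|\lambda|)^{-2h/d}$ over the distinct eigenvalues $\lambda$ of $A$ is finite, then \eqref{S} holds for almost every $T$.
\item Let $\lambda_n=an^d$ with $n\in\Z$, $d\in\N$, $a>0$. If $\alpha=aT/2\pi$ is irrational with irrationality measure $r$, then \eqref{S} holds for $h>\frac12d(r-1)$.
\item For these eigenvalues and almost every $T$, condition \eqref{S} is equivalent to $h>\frac12$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. For $|\lambda|\geq1$, the set of $T$ in a fixed compact subinterval of $(0,\infty)$ with $\operatorname{dist}(\lambda,\frac{2\pi}{T}\Z)\leq\epsilon$ has measure at most $C\epsilon$. Apply the Borel-Cantelli lemma with $\epsilon=k(1+|\lambda|)^{-2h/d}$, for each $k\in\N$.

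2. For $n\ne0$ we have $\theta_n\asymp|n|$ and $\delta_n=\frac{2\pi}{T}\operatorname{dist}(\alpha n^d,\Z)$. Hence $\delta_n\geq c|n|^{-d(r'-1)}$ for every $r'>r$, with $c=c(r')>0$.

3. For $h>\frac12$ use part 1. For the converse we use the following theorem of Duffin and Schaeffer \cite{DS}, where $\phi$ is Euler's function. Let $\beta\geq0$ satisfy $\sum\beta(q)=\infty$, and suppose that $\sum_{q\leq Q}\beta(q)\phi(q)/q\geq c\sum_{q\leq Q}\beta(q)$ for some $c>0$ and infinitely many $Q$. Then for almost every $\alpha$ we have $\operatorname{dist}(q\alpha,\Z)<\beta(q)$ infinitely often. Take $\beta(n^d)=1/n$, and $\beta=0$ elsewhere. The hypothesis holds because $\phi(n^d)/n^d=\phi(n)/n$ and $\sum_{n\leq N}\phi(n)/n^2\sim6\pi^{-2}\log N$. So $\liminf n\delta_n<\infty$ for almost every $T$.
\end{proof}

\section{Main theorem}\label{s:main}

Let $\Sigma=\R\times S^1$ and $\dbar=\partial_s+i\partial_t$. Fix a smooth nondecreasing function $\varphi$ with $\varphi(s)=0$ for $s\leq-1$ and $\varphi(s)=1$ for $s\geq0$. The Floer equation is
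\begin{equation}\label{floer}
\dbar u+Au+\varphi(s)\nabla F_t(u)=0 .
\end{equation}
A \emph{Floer curve} is a solution $u:\Sigma\to\Hil$ such that $\widetilde u(s,t)=e^{-itA}u(s,t)$ is of class $C^1$. It \emph{connects} $0$ with the periodic solution $u_+$ if there are sequences $s_k^\pm\to\pm\infty$ such that $\widetilde u(s_k^-,\cdot)\to0$ and $\widetilde u(s_k^+,\cdot)\to e^{-itA}u_+$ in $C^1([0,T],\Hil)$. These are the notions of \cite{FL}, with the least regularity occurring there.

\begin{maintheorem}\label{main}
Let $h>0$.
\begin{enumerate}
\item[(a)] Assume \eqref{S}. Let $F$ be $h$-regularizing, and suppose that $F$ has bounded support or that $(A,T)$ is nonresonant. Then there is a Floer curve $u$ connecting $0$ with a periodic solution. It is a smooth map $\Sigma\to\Hil_{h+d}$ and is bounded with all its derivatives. In the topology of $C^\infty(S^1,\Hil_{h+d})$ we have $u(s,\cdot)\to0$ as $s\to-\infty$, and every sequence $s_k\to+\infty$ has a subsequence along which $u(s_k,\cdot)$ converges to a periodic solution.
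\item[(b)] Assume that \eqref{S} fails. Then there is a bounded $h$-regularizing $F$ with bounded support for which no Floer curve connects $0$ with a periodic solution. If $(A,T)$ is nonresonant, this $F$ has no periodic solution at all.
\end{enumerate}
\end{maintheorem}

By Proposition \ref{p:arith}, part (a) contains \cite[Main Theorem 4.1]{FL}.

\begin{remark}
The index $h+d$ cannot be raised. If $(A,T)$ is nonresonant and $F_t(u)=\langle c,u\rangle$ with $c\in\Hil_h$, then the only periodic solution is $-A^{-1}c$, which is an arbitrary element of $\Hil_{h+d}$. The loss of derivatives computed in \cite[Section 9]{FL} arises from forcing terms of limited regularity in time.
\end{remark}

\section{Small divisor problem}\label{s:sdp}

In Sections \ref{s:sdp}--\ref{s:exist} we assume \eqref{S}. For $\gamma\in\{0,\frac12,\frac32,\dots\}$ let $\mathcal C^\gamma_\sigma$ be the space of maps $\Sigma\to\Hil_\sigma$ with finite global $C^\gamma$-norm $\|\cdot\|_{\gamma,\sigma}$. In particular,
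\[
\|u\|_{1/2,\sigma}=\sup_z|u(z)|_\sigma+\sup_{z\in\Sigma,\ \zeta\in\R^2\setminus0}\frac{|u(z+\zeta)-u(z)|_\sigma}{|\zeta|^{1/2}} .
\]
Equations are understood coordinatewise in the sense of distributions. We group the modes into the finite blocks
\[
I_j=\{n:2^j\leq1+|\lambda_n|<2^{j+1}\},\qquad j\geq0.
\]
Let $P_J$ be the projection onto the modes in the blocks with $j<J$, and let $Q_J=1-P_J$. Put $\epsilon_j=\max_{n\in I_j}(\theta_n^{2h}\delta_n)^{-1}$, and $\epsilon_j=0$ if $I_j$ is empty. Condition \eqref{S} says that $\epsilon_j\to0$.

We begin with a single mode. For $\mu\neq0$ let $e_\mu(s)=\operatorname{sgn}(\mu)e^{-\mu s}$ if $\mu s>0$, and $e_\mu(s)=0$ otherwise.

\begin{lemma}\label{l:kernel}
Let $\lambda=\nu+\mu$ with $\nu\in\frac{2\pi}{T}\Z$ and $0<|\mu|\leq\pi/T$. For every bounded continuous $g:\Sigma\to\C$, the equation $\dbar y+\lambda y=g$ has exactly one bounded continuous solution. It is $y=(k'+k'')*g$, where
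\[
k'(s,t)=T^{-1}e_\mu(s)e^{i\nu t},\qquad|k''|\leq\Gamma,
\]
and $\Gamma\in L^1(\Sigma)$ depends only on $T$.
\end{lemma}

\begin{proof}
The coefficients of $e^{i\nu't}$ in $y$ and $g$ satisfy $\hat y'+(\lambda-\nu')\hat y=\hat g$. The only bounded solution is $\hat y=e_{\lambda-\nu'}*\hat g$. So we take $k''=T^{-1}\sum_{\nu'\neq\nu}e_{\lambda-\nu'}(s)e^{i\nu't}$. For $s\neq0$ this is a geometric series, and $|\lambda-\nu'|\geq\pi/T$ in every term. Therefore
\[
|k''(s,t)|\leq\Gamma(s,t):=\frac{e^{-\pi|s|/T}}{T\,|1-e^{-2\pi(|s|+it)/T}|}.
\]
The function $\Gamma$ decays exponentially, and its only singularity is of the type $1/|z|$.
\end{proof}

Fix $J_0$ so large that $Z$ lies in the blocks with $j<J_0$ and $2^{J_0-1}\geq1+\pi/T$. For $J\geq J_0$ let $K_Jg$ be obtained by applying the lemma to each coordinate of $Q_Jg$. Thus $(\dbar+A)K_Jg=Q_Jg$.

\begin{proposition}\label{p:linear}
There are numbers $\eta_J\to0$ such that for all $J\geq J_0$ and $g\in\mathcal C^{1/2}_h$,
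\[
\|K_Jg\|_{1/2,-h}\leq\eta_J\|g\|_{1/2,h}.
\]
\end{proposition}

\begin{proof}
Assume $\|g\|_{1/2,h}\leq1$, and split $K_J=K'+K''$ according to Lemma \ref{l:kernel}. The operator $K''$ is the convolution with a diagonal operator-valued kernel, whose norm from $\Hil_h$ to $\Hil_{-h}$ is at most $2^{-2hJ/d}\Gamma$. It commutes with translations, so $\|K''g\|_{1/2,-h}\leq2^{-2hJ/d}\|\Gamma\|_{L^1}$.

The small divisors are contained in $K'g=\sum_{j\geq J}y^j$, where
\[
y^j(s,t)=\sum_{n\in I_j}(e_{\mu_n}*\gamma_n)(s)\,e^{i\nu_nt}z_n,\qquad\gamma_n(s)=\frac1T\int_0^Tg_n(s,t)e^{-i\nu_nt}\,dt .
\]
Let $I_j$ be nonempty. For $n\in I_j$ we have $2^{j-1}\leq|\nu_n|\leq2^{j+2}$, and hence $|e^{i\nu_n\tau}-1|\geq\frac13$ for $\tau=2^{-j}$. Bessel's inequality for $g(s,\cdot+\tau)-g(s,\cdot)$ now gives
\begin{equation}\label{bessel}
\Big(\sum_{n\in I_j}\theta_n^{2h}|\gamma_n(s)|^2\Big)^{1/2}\leq3\cdot2^{-j/2}\qquad\text{for all }s.
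\end{equation}
With $\delta=\min_{n\in I_j}\delta_n$, Minkowski's inequality yields
\[
|y^j(s,t)|_{-h}\leq3\cdot2^{-j/2}\int_\R2^{-2hj/d}e^{-\delta|s'|}\,ds'\leq C\epsilon_j2^{-j/2}.
\]
Next, $|\partial_ty^j|_{-h}\leq2^{j+2}|y^j|_{-h}$. For the $s$-derivative we use $(e_{\mu}*\gamma)'=\gamma-\mu\,e_\mu*\gamma$, together with \eqref{bessel}, $|\mu_n|\leq\pi/T$ and $2^{-2hj/d}\leq C\epsilon_j$. This gives $|\partial_sy^j|_{-h}\leq C\epsilon_j2^{-j/2}$. Altogether,
\[
|K'g(z+\zeta)-K'g(z)|_{-h}\leq C\sum_{j\geq J}\epsilon_j\min\big(2^{-j/2},2^{j/2}|\zeta|\big)\leq C|\zeta|^{1/2}\sup_{j\geq J}\epsilon_j ,
\]
and likewise $\|K'g\|_{0,-h}\leq C\sup_{j\geq J}\epsilon_j$. The constants do not depend on $J$.
\end{proof}

\section{Gromov-Floer compactness}\label{s:comp}

Let $F$ be $h$-regularizing. For $z=(s,t)$ put $\mathcal N(z,u)=\varphi(s)\nabla F_t(u)$, and for a map $u$ on $\Sigma$ put $N(u)(z)=\mathcal N(z,u(z))$. Since $\mathcal N$ is bounded and Lipschitz,
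\begin{equation}\label{tame}
\|N(u)\|_{0,h}\leq C_1,\qquad\|N(u)\|_{1/2,h}\leq C_1(1+\|u\|_{1/2,-h}).
\end{equation}
For the low modes we use the classical interior estimates for $\dbar$. For bounded continuous $y:\Sigma\to\C$ they give
\begin{equation}\label{classical}
\|y\|_{C^{1/2}}\leq C\big(\|y\|_{C^0}+\|\dbar y\|_{C^0}\big),\qquad\|y\|_{C^{m+3/2}}\leq C\big(\|y\|_{C^0}+\|\dbar y\|_{C^{m+1/2}}\big).
\end{equation}
To accommodate resonant modes we consider the perturbed equation
\begin{equation}\label{floereps}
\dbar u+Au+\epsilon P_Zu+N(u)=0,\qquad0\leq\epsilon\leq\pi/T .
\end{equation}

\begin{theorem}\label{t:compact}
Let $R>0$. The solutions $u\in\mathcal C^{1/2}_{-h}$ of \eqref{floereps} with $\sup|P_Zu|_0\leq R$ are smooth maps into $\Hil_{h+d}$, and for every $m$ their $C^m(\Sigma,\Hil_{h+d})$-norms are bounded independently of $u$ and $\epsilon$. If $u^k$ is a sequence of such solutions and $s_k\in\R$, then a subsequence of $u^k(\cdot+s_k,\cdot)$ converges in $C^\infty_\loc(\Sigma,\Hil_{h+d})$.
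\end{theorem}

\begin{proof}
All constants below are independent of $u$ and $\epsilon$. By the uniqueness in Lemma \ref{l:kernel},
\begin{equation}\label{tail}
Q_Ju=-K_JN(u)\qquad\text{for all }J\geq J_0.
\end{equation}

\emph{Step 1: the H\"older bound.} Choose $J$ with $\eta_JC_1\leq\frac12$. The finitely many coordinates of $P_Ju$ are bounded, by hypothesis for $n\in Z$ and by Lemma \ref{l:kernel} otherwise. So $\|P_Ju\|_{1/2,-h}\leq C$ by \eqref{classical}. By \eqref{tame}, \eqref{tail} and Proposition \ref{p:linear} we have $\|Q_Ju\|_{1/2,-h}\leq\frac12(1+\|u\|_{1/2,-h})$. Hence $\|u\|_{1/2,-h}\leq C$.

\emph{Step 2: derivatives in $s$ and $t$.} Suppose that $\|u\|_{m+1/2,-h}\leq C$ for some $m\geq0$. Then $N(u)$ is bounded in $\mathcal C^{m+1/2}_h$, and \eqref{classical} gives
\begin{equation}\label{low}
\|P_Ju\|_{m+3/2,-h}\leq C_J\qquad\text{for every }J.
\end{equation}
Let $\partial^\beta$ be a derivative of order $m$, and let $\Delta_\zeta w=(w(\cdot+\zeta)-w)/|\zeta|$. We claim that
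\begin{equation}\label{diffquot}
\Delta_\zeta\partial^\beta N(u)=B_\zeta\,\Delta_\zeta\partial^\beta u+f_\zeta ,
\end{equation}
where $B_\zeta:\Sigma\to\mathcal L(\Hil_{-h},\Hil_h)$ and $f_\zeta:\Sigma\to\Hil_h$ have $C^{1/2}$-norms bounded by a constant $C'$ independent of $\zeta$.

For $m=0$, let $B_\zeta(z)$ and $f_\zeta(z)$ be the averages of $\partial_u\mathcal N$ and $\partial_z\mathcal N\cdot\zeta/|\zeta|$ over the segment from $(z,u(z))$ to $(z+\zeta,u(z+\zeta))$. For $m\geq1$, the chain rule gives $\partial^\beta N(u)=B\,\partial^\beta u+f$, where $B=\partial_u\mathcal N(\cdot,u)$ and $f$ involves only derivatives of $u$ of order less than $m$. Both $B$ and $f$ are bounded in $C^{3/2}$. So we may take $B_\zeta=B(\cdot+\zeta)$ and $f_\zeta=(\Delta_\zeta B)\partial^\beta u+\Delta_\zeta f$. This proves the claim.

The map $w=\Delta_\zeta\partial^\beta u$ lies in $\mathcal C^{1/2}_{-h}$. By \eqref{diffquot} and Lemma \ref{l:kernel} it satisfies $Q_Jw=-K_J(B_\zeta w+f_\zeta)$. Choosing $J$ with $\eta_JC'\leq\frac12$ and using \eqref{low}, we obtain
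\[
\|w\|_{1/2,-h}\leq2\|P_Jw\|_{1/2,-h}+1\leq C
\]
uniformly in $\zeta$. Letting $\zeta\to0$, we see that the first derivatives of $P_j\partial^\beta u$ are bounded in $\mathcal C^{1/2}_{-h}$ uniformly in $j$. Therefore $\|u\|_{m+3/2,-h}\leq C$. By induction, all derivatives of $u$ are bounded in $\Hil_{-h}$.

\emph{Step 3: regularity in space.} All derivatives of $N(u)$ are now bounded in $\Hil_h$. Suppose that all derivatives of $u$ are bounded in $\Hil_\sigma$ for some $\sigma\leq h$. Then the same holds for
\begin{equation}\label{Au}
Au=-\dbar u-\epsilon P_Zu-N(u).
\end{equation}
Since $|v|_{\sigma+d}\leq|v|_\sigma+|Av|_\sigma$, all derivatives of $u$ are bounded in $\Hil_{\sigma+d}$. After finitely many repetitions we reach $\Hil_h$, and then $\Hil_{h+d}$.

Finally, the inclusion $\Hil_{h+d}\subset\Hil_h$ is compact. By Arzel\`a-Ascoli a subsequence of the translates converges in $C^\infty_\loc(\Sigma,\Hil_h)$. We may assume that the parameters $\epsilon$ and the functions $\varphi(\cdot+s_k)$ converge too. By \eqref{Au} the convergence then holds in $C^\infty_\loc(\Sigma,\Hil_{h+d})$.
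\end{proof}

\section{Existence of Floer curves}\label{s:exist}

We now prove part (a) of the main theorem. Under either of its hypotheses there is $R>0$ such that $F_t(u)=0$ whenever $|P_Zu|_0>R$.

\begin{lemma}\label{l:exist}
For $0<\epsilon<\pi/T$, equation \eqref{floereps} has a solution $u^\epsilon\in\mathcal C^{1/2}_{-h}$ with $\sup|P_Zu^\epsilon|_0\leq R$.
\end{lemma}

\begin{proof}
Lemma \ref{l:kernel} applies to every eigenvalue of $A+\epsilon P_Z$. So we can define $\mathcal Tu=-(\dbar+A+\epsilon P_Z)^{-1}N(u)$ coordinatewise. Fix $J\geq J_0$ with $\eta_JC_1\leq\frac12$. By \eqref{tame} and \eqref{classical} there is a constant $b$ with $\|P_J\mathcal Tu\|_{1/2,-h}\leq b$ for all $u$. Let
\[
\mathcal K=\big\{u:\ \|P_Ju\|_{1/2,-h}\leq b,\quad\|Q_ju\|_{1/2,-h}\leq2\eta_jC_1(1+b)\ \text{ for all }j\geq J\big\}.
\]
On $\mathcal K$ we have $1+\|u\|_{1/2,-h}\leq2(1+b)$. Hence $\mathcal T(\mathcal K)\subset\mathcal K$ by Proposition \ref{p:linear}. The set $\mathcal K$ is convex, and it is compact in $C^0_\loc(\Sigma,\Hil_{-h})$ because $\eta_j\to0$. By dominated convergence in each coordinate, $\mathcal T$ is continuous on $\mathcal K$. The Schauder-Tychonoff theorem provides a fixed point $u^\epsilon$.

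Let $y=P_Zu^\epsilon$. On the open set where $|y|_0>R$ the nonlinearity vanishes, so the functions $e^{-i(\lambda_n+\epsilon)t}y_n$ are locally holomorphic there. Thus $\max(|y|_0^2-R^2,0)$ lifts to a bounded subharmonic function on $\C$, and it must be constant. Each $y_n$ is the convolution of an integrable kernel with a bounded function supported in $\{s\geq-1\}$. So $y\to0$ as $s\to-\infty$, and the constant is zero.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main}(a)]
By Theorem \ref{t:compact}, a sequence $u^{\epsilon}$ with $\epsilon\to0$ converges to a smooth solution $u:\Sigma\to\Hil_{h+d}$ of \eqref{floer}, all of whose derivatives are bounded. Since $\Hil_{h+d}$ is contained in the domain of $A$, this is a Floer curve.

For $s\leq-1$, the coefficient of $e^{i\nu t}z_n$ in $u^\epsilon$ is a multiple of $e^{-\mu s}$. Here $\mu=\lambda_n-\nu$ if $n\notin Z$, and $\mu=\lambda_n-\nu+\epsilon$ if $n\in Z$. If $\lambda_n\geq\nu$, then $\mu>0$, and the coefficient vanishes because $u^\epsilon$ is bounded. It then also vanishes for $u$. The remaining coefficients of $u$ are multiples of $e^{|\lambda_n-\nu|s}$. By Parseval's identity and dominated convergence, $\partial_t^mu(s,\cdot)\to0$ in $L^2(S^1,\Hil_{h+d})$ as $s\to-\infty$, for every $m$.

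For the other end let $L=i\partial_t+A$ and consider the action
\[
\mathcal A(s)=\int_0^T\Big(\tfrac12\langle Lu,u\rangle+\varphi(s)F_t(u)\Big)\,dt .
\]
For any Floer curve, $Lu=ie^{itA}\partial_t\widetilde u$ and $\partial_su$ are continuous with values in $\Hil$. Since $L$ is symmetric, it follows that
\begin{equation}\label{energy}
\mathcal A'(s)=-\int_0^T|\partial_su|_0^2\,dt+\varphi'(s)\int_0^TF_t(u)\,dt .
\end{equation}
For our curve $\mathcal A$ is bounded, so $\partial_su$ is square integrable over $\{s\geq0\}$. Let $s_k\to+\infty$. By Theorem \ref{t:compact} a subsequence of $u(\cdot+s_k,\cdot)$ converges in $C^\infty_\loc(\Sigma,\Hil_{h+d})$. The limit is independent of $s$ and solves \eqref{floer} with $\varphi=1$. So it is a periodic solution.
\end{proof}

The set of limits as $s\to+\infty$ is connected. If the periodic solutions are isolated, then $u(s,\cdot)$ therefore converges.

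\section{Counterexample}\label{s:counter}

For part (b) we need a function on $\ell^2=\ell^2(\N,\C)$ without critical points in a given ball. To obtain a nonlinearity which is smooth in time, we also need it to be very nearly invariant under rotations of the high coordinates.

Fix a smooth function $\rho:[0,\infty)\to[0,1]$ with $\rho(0)=1$, $\rho'<0$ on $[0,1)$ and $\rho=0$ on $[1,\infty)$. Fix a smooth function $\chi$ with $\chi=1$ on $[0,4]$ and $\chi=0$ on $[5,\infty)$. Given $\kappa\in\{-1,0,1\}$, put $\kappa'=-1$ if $\kappa=-1$ and $\kappa'=1$ otherwise. Choose a smooth function $p$ with $p<0$ on $[0,6)$ and $p=0$ on $[6,\infty)$, such that $\xi(r)=\kappa'(p(r)+\kappa r/2)$ satisfies
\[
\xi'=0\ \text{ on }[0,3],\qquad\xi'>0\ \text{ on }(3,6).
\]
This is possible. Take $p'=-\kappa/2$ on $[0,3]$. On $(3,6)$ take $0<p'<\frac12$ if $\kappa\leq0$. If $\kappa=1$, take $p'>-\frac12$ there, with $p'>0$ on $[4,6)$ and $\int_4^6p'>2$.

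For $x\in\ell^2$ let $r_k=\sum_{j>k}|x_j|^2$. Given numbers $0<c_k\leq c\,2^{-k}$, define
\[
g(x)=\sum_{k\geq1}c_k\,|x_k-\rho(r_k)|^2,\qquad f(x)=p(|x|^2)+\kappa'\chi(|x|^2)g(x),\qquad\Phi(x)=\frac\kappa2|x|^2+f(x).
\]
These functions are smooth, and on $\{|x|^2\leq6\}$ each derivative of $g$ is $O(c)$.

\begin{lemma}\label{l:nocrit}
There are $c,\ell>0$ with the following properties for every choice of the $c_k$. The gradient $\nabla\Phi$ is $\ell$-Lipschitz. If $|x|^2\geq6$, then $f(x)=0$. If $|x|^2<6$, then $f(x)<0$ and $\nabla\Phi(x)\neq0$.
\end{lemma}

\begin{proof}
For small $c$ only the last assertion needs proof. We have $\kappa'\Phi=\xi(|x|^2)+\chi(|x|^2)g$. There is no critical point with $5\leq|x|^2<6$. If $c$ is small there is none with $4\leq|x|^2\leq5$ either, because $\xi'$ has a positive minimum on $[4,5]$.

Suppose that $x$ is a critical point with $|x|^2<4$, and put $m=\xi'(|x|^2)\geq0$. For every $k$,
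\begin{equation}\label{crit}
mx_k+c_k\big(x_k-\rho(r_k)\big)=2x_k\sum_{j<k}c_j\,\rho'(r_j)\re\big(x_j-\rho(r_j)\big).
\end{equation}
Let $l\geq1$ be the first index with $r_l<1$. For $k\leq l$ the right-hand side vanishes. It follows that $x_k=0$ for $k<l$ and that $|x_l|\leq1$. Hence $|x|^2<2$, and so $m=0$. Now \eqref{crit} shows by induction that $x_k=\rho(r_k)$ for all $k$. But $r_k\to0$, so that $x_k\to1$. This is impossible in $\ell^2$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main}(b)]
\emph{The nonlinearity.} Since \eqref{S} fails, there is an infinite set of modes $S=\{n_1,n_2,\dots\}$ on which $\theta_n^{2h}\delta_n$ is bounded and $\mu_n$ has a constant sign $\kappa\in\{-1,0,1\}$. Put $w_k=\delta_{n_k}$ if $\kappa\neq0$, and $w_k=\theta_{n_k}^{-2h}$ if $\kappa=0$. In all cases
\[
\mu_{n_k}=\kappa w_k,\qquad0<w_k\leq C\theta_{n_k}^{-2h}\to0 .
\]
After discarding finitely many modes from $S$ we have $T\ell\sup w_k<1$. Define $f$ with $c_k=c\,2^{-k}e^{-|\nu_{n_k}|}$. For $n\notin S$ choose $0<b_n\leq\theta_n^{-2h}$ so small that $2b_n\sup|\rho'|\sup|f|$ is less than $\delta_n$ if $\delta_n>0$, and less than $2\pi/T$ if $\delta_n=0$. Set
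\[
x_k(t,u)=\sqrt{w_k}\,e^{-i\nu_{n_k}t}u_{n_k},\qquad b(u)=\sum_{n\notin S}b_n|u_n|^2,\qquad F_t(u)=\rho(b(u))\,f(x(t,u)).
\]

The linear map sending $u$ to $\big((\sqrt{w_k}u_{n_k})_k,(\sqrt{b_n}u_n)_{n\notin S}\big)$ is bounded from $\Hil_{-h}$ to a Hilbert space of square summable sequences. The function $F_t$ is the composition of this map with a function supported in a fixed ball. Time enters only through the terms $-2c_k\rho(r_k)\re x_k$ in $g$, and $\sum_kc_k|\nu_{n_k}|^j<\infty$ for every $j$. Hence $F$ is smooth on $S^1\times\Hil_{-h}$, bounded with all derivatives, and of bounded support. Moreover $F\leq0$ and $F_t(0)<0$.

\emph{Periodic solutions.} We claim that $F$ vanishes along every periodic solution $u$. Write $x(t)=x(t,u(t))$. For $n\notin S$,
\[
\dot u_n=i\big(\lambda_n+2b_n\rho'(b(u))f(x(t))\big)u_n .
\]
So these $|u_n|$ are constant, and so is $b(u)$. Suppose that $F_t(u(t))$ is not identically zero. Then $b(u)<1$ and $\int_0^Tf(x(t))\,dt<0$. Over one period $u_n$ is rotated by $T\lambda_n+\beta_n$, where $0<\beta_n<T\delta_n$ if $\delta_n>0$, and $0<\beta_n<2\pi$ if $\delta_n=0$. This angle is not in $2\pi\Z$, so $u_n=0$ for all $n\notin S$.

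It follows that $b(u)=0$, and that $x$ is a $T$-periodic solution in $\ell^2$ of the autonomous equation
\[
\dot x=iW\nabla\Phi(x),\qquad W=\operatorname{diag}(w_k).
\]
The Lipschitz constant of this vector field is less than $1/T$, and so $x$ is constant (cf.\ Yorke \cite{Y}). Indeed, $\dot x$ has mean zero, whence
\[
\max|\dot x|\leq\max_{t,t'}|\dot x(t)-\dot x(t')|\leq T\ell\sup_kw_k\cdot\max|\dot x| .
\]
Thus $x$ is a critical point of $\Phi$ with $f(x)<0$. This contradicts Lemma \ref{l:nocrit} and proves the claim.

Since $0$ is the maximum of $F$, the gradient of $F$ also vanishes along $u$, and therefore $Lu=0$. If $(A,T)$ is nonresonant, this forces $u=0$, which is excluded by $F_t(0)<0$. So in that case there is no periodic solution.

\emph{Floer curves.} Suppose that a Floer curve $u$ connects $0$ with a periodic solution. By what we have just shown, $\mathcal A(s_k^+)\to0$, and clearly $\mathcal A(s_k^-)\to0$. Both terms on the right of \eqref{energy} are nonpositive, so both vanish identically. The first gives $u\equiv0$, and the second then contradicts $F_t(0)<0$.
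\end{proof}

\section{Periodic solutions for Hamiltonian PDEs}\label{s:per}

Without a condition on the support, the main theorem gives the following characterization.

\begin{corollary}\label{c:iff}
Every $h$-regularizing nonlinearity has a periodic solution if and only if $(A,T)$ is nonresonant and \eqref{S} holds. In that case there is a solution in $C^\infty(S^1,\Hil_{h+d})$.
\end{corollary}

\begin{proof}
If $n\in Z$, then $F_t(u)=\langle e^{i\lambda_nt}z_n,u\rangle$ leads to $\dot u_n=i\lambda_nu_n+ie^{i\lambda_nt}$, which has no periodic solution. The rest is Main Theorem \ref{main}.
\end{proof}

In particular, for the eigenvalues $an^d$ the mode $n=0$ has to be removed or shifted if the support condition is dropped. This is the purpose of the mass $m$ in our examples.

\begin{corollary}
Fix $m,X>0$. For almost every $T$ the following holds for all $\epsilon>0$ and all $g$ as in Section \ref{s:pde}. If $\psi\in H^\epsilon$, the wave equation of Example \ref{e:nlw} has a $T$-periodic solution in $C^\infty(S^1,H^{2+\epsilon})$. If $\psi\in H^{1/2+\epsilon}$, the Schr\"odinger equation of Example \ref{e:nls} has one in $C^\infty(S^1,H^{5/2+\epsilon})$.
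\end{corollary}

\begin{proof}
In both examples $\theta_n\asymp1+|n|$ for $n\in\Z$, and $0$ is not an eigenvalue. So all but countably many $T$ are nonresonant. By Proposition \ref{p:arith}, almost every $T$ satisfies \eqref{S} for all $h>\frac12$. Apply Corollary \ref{c:iff} with $h=\frac12+\epsilon$.
\end{proof}

For comparison, the strong solutions in \cite[Section 9]{FL} require $\psi\in C^h$ with $h>3\frac12$ and $h>5$, respectively. For the wave equation $\psi$ may now be the characteristic function of an interval.

\section{Betti number and critical number estimates}\label{s:arnold}

Let $(M,\omega_M)$ be a closed connected symplectic manifold. We call a smooth function $F:S^1\times M\times\Hil_{-h}\to\R$ \emph{$h$-regularizing} if its partial gradient $\nabla_uF$ is bounded in $\Hil_h$ together with all derivatives. Integrating along rays shows that $|F|\leq C(1+|u|_{-h})$, and that the derivatives of $F$ are bounded on bounded sets.

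We consider the periodic solutions $(q,u):S^1\to M\times\Hil_{-h}$ of the Hamiltonian $\frac12\langle Au,u\rangle+F_t(q,u)$. Here $\omega$ denotes the product form, and $\omega(X_H,\cdot)=dH$. A solution is \emph{contractible} if $q$ is. It is \emph{nondegenerate} if the linearized equation has no nonzero periodic solution.

\begin{theorem}\label{t:arnold}
Assume that $(A,T)$ is nonresonant and that \eqref{S} holds. Let $F$ be $h$-regularizing. Then all periodic solutions are smooth maps into $M\times\Hil_{h+d}$, and the following estimates hold.
\begin{enumerate}
\item[(a)] If all contractible periodic solutions are nondegenerate, their number is at least $\dim H_*(M;\mathbb F)$ for every field $\mathbb F$. In particular, there is always a contractible periodic solution.
\item[(b)] If $\omega_M$ and $c_1(M)$ vanish on $\pi_2(M)$, there are at least $\dim M+1$ contractible periodic solutions.
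\end{enumerate}
\end{theorem}

The hypothesis on $A$, $T$ and $h$ is necessary by Corollary \ref{c:iff}. The bound in (b) is attained: take for $F$ a small multiple of a function on $M$ with at most $\dim M+1$ critical points \cite{T}. Without asphericity even the cup-length bound fails, already on closed manifolds \cite{J}.

We first record a linear estimate. For $g\in C^0([0,T],\Hil_h)$, extended periodically, the unique solution of $\dot u=iAu+ig$ with $u(0)=u(T)$ is
\[
\mathcal Gg(t)=i(1-e^{iTA})^{-1}\int_{t-T}^te^{i(t-t')A}g(t')\,dt'.
\]
Since $|1-e^{iT\lambda_n}|\geq2T\delta_n/\pi$, we have for all $J\geq0$
\begin{equation}\label{green}
\sup_t|Q_J\mathcal Gg|_{-h}\leq\frac\pi2\,\sup_{j\geq J}\epsilon_j\cdot\sup_t|g|_h .
\end{equation}

\begin{lemma}\label{l:smooth}
Every periodic solution $(q,u)$ is a smooth map into $M\times\Hil_{h+d}$.
\end{lemma}

\begin{proof}
The components $q$ and $P_Ju$ are of class $C^1$. Let $\Delta=\sup_t|u(t+\tau)-u(t)|_{-h}$. Applying \eqref{green} to $u(\cdot+\tau)-u$ with $J$ large gives $\Delta\leq C|\tau|+\frac12\Delta$. So $u$ is Lipschitz.

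Now regard $u$ as an $s$-independent map on $\Sigma$, and repeat Steps 2 and 3 of the proof of Theorem \ref{t:compact} with $\mathcal N(z,v)=\nabla_uF_t(q(t),v)$. Stage $m$ of Step 2 requires $q\in C^{m+3/2}$. This follows from the induction hypothesis $u\in C^{m+1/2}$ and the differential equation for $q$.
\end{proof}

The next proposition is a version of the Amann-Conley-Zehnder reduction \cite{AZ,CZ}. We apply it to the return map instead of the action functional, so that $M$ can be arbitrary.

\begin{proposition}\label{p:reduction}
There are $N\geq1$, a diagonal unitary map $U$ of $\C^N$ without eigenvalue $1$, and a compactly supported Hamiltonian isotopy $\psi_\tau$ of $M\times\C^N$, $\tau\in[0,1]$, with the following property. The periodic solutions correspond bijectively to the fixed points $x$ of $\Psi=\psi_1\circ U$. The bijection respects nondegeneracy, and a solution is contractible exactly when the $M$-component of $\tau\mapsto\psi_\tau(Ux)$ is a contractible loop.
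\end{proposition}

\begin{proof}
\emph{Cut-off.} As in \cite[Section 9]{FL}, we multiply $F$ by $\chi(|u|_{-h}^2/R^2)$, where $\chi$ has compact support and equals $1$ on $[0,1]$. The $u$-gradient of the product is bounded in $\Hil_h$ independently of $R\geq1$. By \eqref{green} with $J=0$, the periodic solutions of both systems lie in a ball independent of $R$. For large $R$ the two systems therefore agree near all their periodic solutions. So we may assume that $F$ vanishes for large $|u|_{-h}$ and is bounded with all derivatives.

\emph{The reduced map.} Write $w=(x,y)$ with $x=(q,P_Ju)\in M\times\C^N$ and $y=Q_Ju$. Given $\tau\in[0,1]$ and $x_0$, we look for a solution on $[0,T]$ of the system with nonlinearity $\tau F$ such that
\begin{equation}\label{bvp}
x(0)=x_0,\qquad y(0)=y(T).
\end{equation}
For a continuous path $y$ in $Q_J\Hil_{-h}$, let $x[y]$ solve the equation for $x$ with initial value $x_0$. We measure distances by a metric on $M$ and by $|\cdot|_{-h}$. Since $e^{itA}$ is an isometry, Gronwall's inequality shows that $y\mapsto x[y]$ is Lipschitz for the supremum distance, with a constant independent of $J$. By \eqref{green}, the map
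\[
y\mapsto\tau\,Q_J\mathcal G\,\nabla_uF(x[y],y)
\]
is a contraction if $J$ is large. Hence \eqref{bvp} has a unique solution, and it depends smoothly on $(\tau,x_0)$.

Put $\Psi_\tau(x_0)=x(T)$. Prescribing $x(T)$ instead of $x(0)$ gives a smooth inverse, so $\Psi_\tau$ is a diffeomorphism. Let $U$ be the restriction of $e^{iTA}$ to $\C^N$. Then $\Psi_0=U$, and $\Psi_\tau=U$ outside a compact set.

The fixed points of $\Psi=\Psi_1$ correspond to the periodic solutions. The linearization of \eqref{bvp} is uniquely solvable by the same contraction, so $\ker(d\Psi-1)$ corresponds to the periodic solutions of the linearized equation. The $M$-component of the solution of \eqref{bvp}, as a function of $(\tau,t)$, is constant on the sides $\tau=0$ and $t=0$ of the square. At a fixed point $x_0$, the loop $q$ is therefore homotopic to the $M$-component of $\tau\mapsto\Psi_\tau(x_0)$.

\emph{The isotopy is Hamiltonian.} Let $x_0$ depend smoothly on a real parameter $a$. Let $w(\tau,a,t)$ be the solution of \eqref{bvp}, and let $w^j=(x,P_jy)$ for $j>J$. For vectors $v$ tangent to $M\times P_j\Hil$ we have
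\[
\omega(\partial_tw^j,v)=dH_A(w^j)v+\tau\,dF_t(w)v,\qquad H_A=\tfrac12\langle Au,u\rangle .
\]
Since $\omega$ is closed, it follows that
\begin{align*}
\partial_t\,\omega(\partial_\tau w^j,\partial_aw^j)&=\partial_\tau\,\omega(\partial_tw^j,\partial_aw^j)-\partial_a\,\omega(\partial_tw^j,\partial_\tau w^j)\\
&=\partial_\tau\big(\tau\,dF_t(w)\partial_aw^j\big)-\partial_a\big(\tau\,dF_t(w)\partial_\tau w^j\big).
\end{align*}
As $j\to\infty$, the right-hand side converges to $\partial_a(F_t(w))$ uniformly in $t$, because $P_j\to1$ uniformly on compact subsets of $\Hil_{-h}$. Now integrate over $[0,T]$. By \eqref{bvp} the boundary terms from $P_jy$ cancel, and $\partial_\tau x(0)=0$. We obtain
\[
\omega(\partial_\tau\Psi_\tau,\partial_a\Psi_\tau)=\partial_a\int_0^TF_t(w)\,dt .
\]
So $\psi_\tau=\Psi_\tau\circ U^{-1}$ is generated by the compactly supported Hamiltonian $\big(\int_0^TF_t(w)\,dt\big)\circ\Psi_\tau^{-1}$.
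\end{proof}

We want to transplant $\Psi$ into closed manifolds. For this we need to change its rotation angles at infinity. For $b\in(0,2\pi)^N$ write $U_b=\operatorname{diag}(e^{ib_n})$.

\begin{lemma}\label{l:angles}
In Proposition \ref{p:reduction} one can take $U=U_b$ for any $b\in(0,2\pi)^N$, with the same $N$.
\end{lemma}

\begin{proof}
Let $U=U_a$, and let the isotopy $\psi_\tau$ be supported in $M\times\{|v|<R\}$. Choose a smooth compactly supported $\beta:[0,\infty)\to[0,1]$ with $\beta=1$ on $[0,R^2]$ and with $|r\beta'(r)|$ uniformly small. Put
\[
K(v)=\tfrac12\sum_n\big(b_n+\beta(|v|^2)(a_n-b_n)\big)|v_n|^2,\qquad K_b(v)=\tfrac12\sum_nb_n|v_n|^2 .
\]
The flow $\phi^K_\tau$ rotates $v_n$ with angular velocity
\[
b_n+\beta(|v|^2)(a_n-b_n)+\beta'(|v|^2)\sum_l(a_l-b_l)|v_l|^2,
\]
and this lies in $(0,2\pi)$. Hence $\psi_1\circ\phi_1^K$ equals $\Psi$ where $|v|<R$, and it has no fixed points elsewhere. This map is $\psi_1^b\circ U_b$, where $\psi^b_\tau=\psi_\tau\circ\phi_\tau^{K-K_b}$ is a compactly supported Hamiltonian isotopy. An isotopy which moves only the second factor does not affect the homotopy class of the loops in $M$.
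\end{proof}

For part (a) we use the homological Arnold conjecture: if all contractible $1$-periodic orbits of a Hamiltonian on a closed symplectic manifold $P$ are nondegenerate, then there are at least $\dim H_*(P;\mathbb F)$ of them. This is due to Floer \cite{Fl} for monotone $P$, to \cite{FO,LT} in characteristic zero, and to \cite{AB,BX} in general.

\begin{proof}[Proof of Theorem \ref{t:arnold}(a)]
A diagonal unitary matrix with distinct eigenvalues defines a Hamiltonian diffeomorphism of $\C P^N$ with $N+1$ fixed points. Around these there are disjoint invariant Darboux balls in which it has the form $U_{b^0},\dots,U_{b^N}$. Multiplying the Fubini-Study form by a large constant makes the balls as large as we wish without changing the map.

So we can insert the isotopy $\psi_\tau^{b^j}$ of Lemma \ref{l:angles} over the $j$-th ball, for each $j$, and compose with the rotation. The result is a Hamiltonian diffeomorphism of $P=M\times\C P^N$ whose fixed points form $N+1$ copies of those of $\Psi$. Nondegeneracy and contractibility are preserved. If $k$ is the number of contractible periodic solutions, we conclude that
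\[
(N+1)k\geq\dim H_*(P;\mathbb F)=(N+1)\dim H_*(M;\mathbb F).\qedhere
\]
\end{proof}

If $\pi_2(M)=0$, then $P$ is monotone, so Floer's theorem suffices for $\mathbb F=\Z_2$.

For part (b) we adapt the argument of Rudyak and Oprea \cite{R,RO}. We use two known results, with real \v Cech cohomology.
\begin{enumerate}
\item[(I)] (Floer \cite{Fl}; see \cite[Theorem 4.6]{KRT} and the description following it.) Let $P$ be closed and connected, let $\omega$ and $c_1$ vanish on $\pi_2(P)$, and let $H$ be a $1$-periodic Hamiltonian. The contractible Floer trajectories of bounded action form a compact metric space $X$. Translation in $s$ is a flow on $X$ whose rest points are the contractible $1$-periodic orbits, and the action is strictly monotone along all other flow lines. The evaluation $\ev:X\to P$ at $(0,0)$ is injective on cohomology.
\item[(II)] (\cite{RO}; see \cite[Section 3]{KRT}.) If $\omega_M$ vanishes on $\pi_2(M)$, then $[\omega_M]$ has category weight $2$. That is, $f^*[\omega_M]=0$ for every map $f$ from a metric space to $M$ which is null-homotopic on each of two open sets covering its domain.
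\end{enumerate}
We also need the usual Lusternik-Schnirelmann covering in the following form.

\begin{lemma}\label{l:cover}
Let $\phi^t$ be a flow on a compact metric space $X$, and let $\mathcal A:X\to\R$ be continuous and strictly decreasing along nonconstant flow lines. Suppose that the rest points are the union of finitely many sets $C_i$, on each of which $\mathcal A$ is constant. Given open sets $W_i\supset C_i$, there are times $t_i$ such that the sets $\phi^{-t_i}(W_i)$ cover $X$.
\end{lemma}

\begin{proof}
Call $c\in\R$ good if $\{\mathcal A\leq c\}$ can be covered in this way using only indices with $\mathcal A(C_i)\leq c$. All $c<\min\mathcal A$ are good. Suppose that all numbers below $c$ are good, and let $W$ be the union of the $W_i$ with $\mathcal A(C_i)=c$. On the compact set $\{\mathcal A\leq c\}\setminus W$ we have $\mathcal A\circ\phi^1<c$. Hence $\{\mathcal A\leq c+\epsilon\}\subset W\cup\phi^{-1}(\{\mathcal A\leq c-\epsilon\})$ for some $\epsilon>0$, and all numbers in $[c,c+\epsilon]$ are good. So every number is good.
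\end{proof}

\begin{proof}[Proof of Theorem \ref{t:arnold}(b)]
Let $G_0$ be a Morse function on $\R/\Z$ with two critical points which equals $-x^2/2$ near its maximum $0$. On the torus $\mathbb T^{2N}=(\R/\Z)^{2N}$ put $G=\epsilon\sum_lG_0(x_l)$. For small $\epsilon>0$, the time-one map of $G$ fixes only the critical points, and near $0$ it has the form $U_b$. Besides its maximum, $G$ has exactly $2N$ critical values. Multiplying both $G$ and the symplectic form by a large constant leaves the flow unchanged, and makes the Darboux ball around $0$ large enough to insert $\psi^b_\tau$.

Composing $\psi^b_\tau$ with the flow of $G$ and reparametrizing time, we obtain a $1$-periodic Hamiltonian on $P=M\times\mathbb T^{2N}$. Its contractible orbits are of two kinds. First, there is one for each contractible periodic solution. Second, there are the constant orbits over the critical points $x\neq0$ of $G$. We group the latter by the value of $G$ into $2N$ sets $C_1,\dots,C_{2N}$, on each of which the action is constant.

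Let $\dim M=2n$, and suppose that there are only $k\leq2n$ orbits of the first kind. We apply Lemma \ref{l:cover} to the space $X$ from (I). For an orbit of the first kind, we take as neighbourhood the preimage under $\ev$ of a ball in $P$. For $C_l$, we take the preimage of $M\times B_l$, where $B_l$ is a disjoint union of balls in $\mathbb T^{2N}$. Since $\ev\circ\phi^t$ is homotopic to $\ev$, we get an open cover
\[
X=V_1\cup\dots\cup V_k\cup V_1'\cup\dots\cup V_{2N}'
\]
such that $\ev$ is null-homotopic on each $V_i$, and its $\mathbb T^{2N}$-component is null-homotopic on each $V_l'$.

By (II), the class $\ev^*[\omega_M]$ vanishes on the union of any two of the $V_i$, and $n$ such unions cover $V_1\cup\dots\cup V_k$. The class $\ev^*[dx_l]$ vanishes on $V'_l$. Therefore
\[
\ev^*\big([\omega_M]^n\cup[dx_1]\cup\dots\cup[dx_{2N}]\big)=0 .
\]
The class in brackets is nonzero in $H^*(P;\R)$, which contradicts (I).
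\end{proof}

\end{document}
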